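\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[parfill]{parskip}
\usepackage[a4paper, total={7in, 9in}]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\dg}{\mathbf{d}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wG}{\widetilde{\Gamma}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\lcm}{lcm}
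\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Chebotarev geodesic theorem: uniformity in the level.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count closed geodesics of norm at most $X$ on the modular surface whose reduction modulo $q$ lies in a given conjugacy class of $\SL_2(\Z/q\Z)$. The error term is $O_\eps(X^{9/13+\eps})$, with an implied constant that depends neither on $q$ nor on the class. In any congruence subgroup, each class receives its expected share of geodesics as soon as $X\geq m^{2+\eps}$, where $m$ is the modulus to which the class determines the trace. The exponent $2$ is best possible for every class.
\end{abstract}

\section{Introduction.}

\subsection{Prime geodesic theorem.}
Let $\Psi(X)$ be the sum of $\log N(P_0)$ over the hyperbolic conjugacy classes $\{P\}$ of $\SL_2(\Z)$ with positive trace and norm $N(P)\leq X$, where $P_0$ is the primitive element underlying $P$. The prime geodesic theorem with exponent $\delta$ is the estimate $\Psi(X)=X+O_\eps(X^{\delta+\eps})$. The Selberg trace formula gives $\delta=3/4$, and the conjectured value is $\delta=1/2$. After work of Iwaniec \cite{Iw}, Luo and Sarnak \cite{LS} and Cai \cite{Cai}, the exponent $25/36$ was reached by Soundararajan and Young \cite{SY}. It has recently been lowered to $0.69359\ldots$ by Acosta Reche \cite{AR2} and to $9/13=0.69230\ldots$ by Kaneko \cite{Ka}. These two papers also show that a zero-free half-plane $\re(s)>\sigma$ for Dirichlet $L$-functions gives $\delta=1/2+1/(7-2\sigma)$. This equals $29/42$ for the value $\sigma=7/8$ announced in \cite{OAI}.

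\subsection{Chebotarev geodesic theorem.}
Let $\Gamma(q)\subset\Gamma\subset\SL_2(\Z)$, and view $\wG:=\Gamma(q)\backslash\Gamma$ as a subgroup of $G_q:=\SL_2(\Z/q\Z)$. Following \cite{AR1}, we attach to a class function $f$ on $\wG$ the sum
\[
\Psi_\Gamma(X;f):=[\{\pm I\}\Gamma:\Gamma]\sum_{\substack{\{P\}_\Gamma,\ \Tr(P)>2\\ N(P)\leq X}}\frac{\log N(P)}{\nu_\Gamma(P)}f(P\bmod q),
\]
where $\nu_\Gamma(P)$ is the largest $\nu$ for which $P$ is a $\nu$-th power in $\Gamma$. We drop the subscript when $\Gamma=\SL_2(\Z)$. Sarnak \cite{Sa} studied such sums as an analogue of the Chebotarev density theorem. The main theorem of Acosta Reche in \cite{AR1} states that
\begin{equation}\label{eq:AR}
\Psi_\Gamma(X;f)=\langle f,\one\rangle_{\wG}X+O_{f,\eps}(X^{2/3+\theta/6+\eps}),
\end{equation}
where $\theta$ is a subconvexity exponent for quadratic twists of Dirichlet $L$-functions. The known value $\theta=1/6$ gives $25/36$, and \cite{AR2} improves this to $0.69359\ldots$ for every $f$.

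In these results the level is fixed, and the dependence of the implied constant on it is not specified. So they do not say how large $X$ must be before a given class is visited with the right frequency. The closest uniform estimate known to us is due to Chatzakos, Harcos and Kaneko \cite{CHK}. For an odd prime $q$ and $a\not\equiv\pm2\bmod q$, they count the geodesics of trace $a$ modulo $q$ with an error $O_\eps(X^{5/6+\eps})$ which is independent of $q$.

\subsection{Results.}
We lower the exponent for a general class function and make the estimate uniform in $q$, $\Gamma$ and $f$. The level enters through the following quantity.

\begin{defi}
The \emph{trace modulus} of $g=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in G_q$ is $m(g):=q\cdot\gcd(q,a-d,b,c)$.
\end{defi}

This is a class function with values between $q$ and $q^2$. It equals $q$ unless $g$ is scalar modulo some prime factor of $q$. The traces of all lifts of $g$ to $\SL_2(\Z)$ are congruent modulo $m(g)$, see Lemma \ref{lem:coset}. In the statements below $X\geq10$.

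\begin{thm}\label{thm:main}
For every $q\geq1$, every $\Gamma(q)\subset\Gamma\subset\SL_2(\Z)$ and every class function $f$ on $\wG$,
\[
\Psi_\Gamma(X;f)=\langle f,\one\rangle_{\wG}X+O_\eps\big(\langle|f|,m\rangle_{\wG}\,X^{9/13}(qX)^\eps\big).
\]
The implied constant depends only on $\eps$.
\end{thm}

For the full modular group the density of a class compensates for its trace modulus, and the level disappears from the error term. Let $\delta_q(a)$ be the proportion of elements of $G_q$ with trace $a$.

\begin{cor}\label{cor:absolute}
Uniformly in $q\geq1$, in the conjugacy class $\cC\subset G_q$ and in $a\in\Z/q\Z$,
\[
\Psi(X;\one_\cC)=\frac{|\cC|}{|G_q|}X+O_\eps(X^{9/13+\eps}),\qquad
\Psi(X;\one_{\Tr^{-1}(a)})=\delta_q(a)X+O_\eps(X^{9/13+\eps}).
\]
\end{cor}

Theorem \ref{thm:main} is an asymptotic formula for a single class $\cC$ when $m(\cC)\leq X^{4/13-\eps}$. With a smaller power saving we can cover the whole range.

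\begin{thm}\label{thm:range}
Let $0<\delta\leq1/2$, and let $\cC$ be a conjugacy class of $\wG$ with $m(\cC)\leq X^{1/2-\delta}$. Then
\[
\Psi_\Gamma(X;\one_\cC)=\frac{|\cC|}{|\wG|}X\big(1+O_\delta(X^{-\delta^2/4})\big).
\]
\end{thm}

The number $1/2$ cannot be increased for any class. Indeed, if $m(\cC)\geq3X^{1/2}$, then at most one trace contributes to $\Psi_\Gamma(4X;\one_\cC)$. Hence $\Psi_\Gamma(\cdot\,;\one_\cC)$ is constant on $[X,2X]$ or on $[2X,4X]$.

Uniformity costs nothing in the conditional exponents either.

\begin{defi}
A pair $(\sigma,\theta)\in[1/2,1)\times[0,\infty)$ is \emph{admissible} if, for some $A>0$, we have $L(s,\chi_D)\ll_\eps D^{\theta+\eps}|s|^A$ on $\re(s)=\sigma$ for all fundamental discriminants $D>1$.
\end{defi}

\begin{thm}\label{thm:admissible}
If $(\sigma,\theta)$ is admissible, then Theorem \ref{thm:main} and Corollary \ref{cor:absolute} hold with $\frac12+\frac{1+\theta}{7-2\sigma}$ in place of $\frac9{13}$, with implied constants depending only on $\sigma,\theta,\eps$.
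\end{thm}

The case $\sigma=1/2$ is a uniform version of \eqref{eq:AR} which needs only untwisted quadratic $L$-functions. Granting \cite{OAI}, the pair $(7/8+\eps,0)$ is admissible and the uniform exponent becomes $29/42$. No other statement in this paper relies on \cite{OAI}.

For $q=1$ our exponents are those of \cite{Ka}. We are not able to prove the conjectured exponent $1/2$, or even $2/3$, for a fixed class. We do obtain the exponent $1/2$ on average over classes of large level.

\begin{thm}\label{thm:meansquare}
For every $q\geq X^{5/12}$,
\[
\frac1q\sum_{\substack{a\bmod q\\(a^2-4,q)=1}}\big|\Psi(X;\one_{\Tr^{-1}(a)})-\delta_q(a)X\big|^2\ll_\eps X^{1+\eps}.
\]
\end{thm}

The main new ingredient is the following estimate. It takes the place of the Luo--Sarnak bound for the spectral exponential sum. In it, $\overline m$ is an inverse modulo $c$ and $\overline c$ is an inverse modulo $m$.

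\begin{thm}\label{thm:kloosterman}
Let $m\geq1$ be an integer, $1\leq N\leq C$ and $T\in\R$. Let $|\xi_k|\leq1$, let $\phi:\Z/m\Z\to\CC$ satisfy $|\phi|\leq1$, and let $U$ be smooth and supported in $[1/4,8]$, with $|U^{(i)}|\leq1$ for $0\leq i\leq4$. Then
\[
\K:=\sum_{N\leq k<2N}\xi_k\sum_{(c,m)=1}\frac{S(k^2\overline m^2,1;c)}{c}\,\phi(k\overline c)\,U\Big(\frac{kC}{Nc}\Big)e\Big(T\frac{kC}{Nc}\Big)
\]
satisfies
\[
\K\ll_\eps(mC)^\eps\Big(m(1+|T|)N^{1/2}+(m+N)^{1/2}N^{3/4}C^{1/4}\Big).
\]
\end{thm}

In the first term $m$ and $T$ appear only through their product. This is why a progression of traces is no harder to treat than an interval with the same number of terms. To prove the theorem we write $\K$ as a pairing of two spectral vectors for $\Gamma(m)$. One of them is spread over about $m^2$ cusps, and we exploit the near orthogonality of these cusps. Exceptional eigenvalues are handled by proving a weighted density estimate for each of the two vectors. We use neither the Selberg trace formula nor Rankin--Selberg theory, and we never choose a Hecke basis.

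\begin{remark}
Several tools are borrowed. The overall scheme is that of Bykovskii \cite{By} and of \cite{SY}, and Theorem \ref{thm:range} is an analogue of Bykovskii's theorem on short intervals. The Euler factors at the level are removed as in \cite{CHK}. The sixth moment argument that produces $9/13$ is Kaneko's \cite{Ka}. Kloosterman sums with periodic weights are treated by Blomer and Mili\'cevi\'c \cite{BM}, by Drappeau \cite{Dr} and, with an average over cusps, by Steiner \cite{St}. Dividing the exceptional factor between two large sieve inequalities is an idea of Deshouillers and Iwaniec \cite{DI}. The Kloosterman sums in Lemma \ref{lem:Theta} are bounded as in the work of Humphries \cite{Hu}.
\end{remark}

\subsection{Outline of the paper.}
Section \ref{sec:reduction} reduces Theorems \ref{thm:main}, \ref{thm:range} and \ref{thm:admissible} to Proposition \ref{prop:AP}, an estimate for Zagier's $L$-series along a progression. Section \ref{sec:spectral} contains the spectral background, and Theorem \ref{thm:kloosterman} is proved in Section \ref{sec:kloosterman}. We prove Proposition \ref{prop:AP} in Section \ref{sec:zagier} and Theorem \ref{thm:meansquare} in Section \ref{sec:meansquare}.

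\subsection{Notation.}
\begin{itemize}
\item $\eps>0$ is arbitrarily small and may change from line to line, and $e(x):=e^{2\pi ix}$.
\item $\langle\cdot,\cdot\rangle_{\wG}$ is taken with respect to the uniform probability measure.
\item $\n(b):=\begin{psmallmatrix}1&b\\0&1\end{psmallmatrix}$ and $\dg(v):=\begin{psmallmatrix}v&0\\0&v^{-1}\end{psmallmatrix}$.
\item $\Z_q:=\prod_{p\mid q}\Z_p$. Both $\Z_q$ and $\SL_2(\Z_q)$ carry Haar probability measures.
\item $c\mid q^\infty$ means that every prime factor of $c$ divides $q$. We often use that $\sum_{c\mid q^\infty}c^{-\eps}\ll_\eps q^\eps$.
\item $S(n,n';c)$ is the classical Kloosterman sum. Weil's bound is $|S(n,n';c)|\leq\tau(c)(n,n',c)^{1/2}c^{1/2}$.
\end{itemize}

\section{Reduction to arithmetic progressions.}\label{sec:reduction}

\subsection{The Zagier series.}
Let $\rho_c(t)$ be the number of roots of $x^2-tx+1$ modulo $c$, and put
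\[
r_c(t):=\sum_{dn=c}\mu(d)\rho_n(t),\qquad\lambda_c(t):=\sum_{l^2n=c}r_n(t).
\]
These functions are multiplicative in $c$. A root modulo $p^i$ lies within $p^{-i/2}$ of one of the two roots in $\overline{\mathbb Q}_p$, so
\begin{equation}\label{eq:rho}
\rho_{p^i}(t)\leq2p^{i/2}.
\end{equation}
For $t\geq3$ write $t^2-4=D\f^2$, with $D=D_t$ a fundamental discriminant. By Pell's equation, each $D$ comes from $O(\log Y)$ values of $t\leq Y$. Zagier \cite[Proposition 3]{Za} showed that
\begin{equation}\label{eq:zagier}
L(s;t):=\sum_{c\geq1}\frac{\lambda_c(t)}{c^s}=L(s,\chi_D)\sum_{ab\mid\f}\frac{\mu(a)\chi_D(a)}{a^sb^{2s-1}},
\end{equation}
and that the entire function $((t^2-4)/\pi)^{s/2}\Gamma(s/2)L(s;t)$ is invariant under $s\mapsto1-s$.

Let $L_p(t):=(1-p^{-2})^{-1}\sum_{i\geq0}r_{p^i}(t)p^{-i}$ be the Euler factor at $s=1$. By \eqref{eq:rho} it is a continuous function on $\Z_p$. If $t\geq3$ and $p^h\,\|\,\f$, then \eqref{eq:zagier} gives
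\begin{equation}\label{eq:Lp}
L_p(t)=\frac{1-p^{-h}}{1-p^{-1}}+\frac{p^{-h}}{1-\chi_D(p)p^{-1}},\qquad\text{so that}\qquad\frac23\leq L_p(t)\leq\frac1{1-p^{-1}}.
\end{equation}
We write $L_q(t):=\prod_{p\mid q}L_p(t)$ and $L^{(q)}(t):=L(1;t)/L_q(t)$. Note that $L^{(q)}(t)\ll(qt)^\eps$.

From now on $j\geq1$ is a fixed integer, and
\[
\text{either}\quad\eta=\frac5{13},\qquad\text{or}\quad\eta=\frac{2+2\theta}{7-2\sigma}<\frac5{13}\quad\text{for an admissible pair }(\sigma,\theta).
\]
In both cases $\eta\geq1/3$. Implied constants may depend on $j$, on the pair and on $\eps$. We set
\[
\E(Y,m):=\min\big(Y^\eta,\ Y^{1/j}+(Y/m)^{1-1/(2j)}\big),
\]
which is nonincreasing in $m$.

\begin{prop}\label{prop:AP}
Let $Y\geq3$ and $2\leq y\leq Y$. For all $m\geq1$ and $a\in\Z$,
\[
\sum_{\substack{2<t\leq y\\t\equiv a\bmod m}}L(1;t)=y\int_{a+m\Z_m}L_m(t)\,dt+O\big(Y^\eps\E(Y,m)\big).
\]
\end{prop}

We assume this proposition until the end of the section.

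\begin{cor}\label{cor:AP}
In the same ranges, $\displaystyle\sum_{2<t\leq y,\ t\equiv a\bmod m}L^{(m)}(t)=\frac ym+O\big((mY)^\eps\E(Y,m)\big)$.
\end{cor}

\begin{proof}
By \eqref{eq:Lp}, the quantity $L_p(t)^{-1}-(1-p^{-1})$ depends only on $(h,\chi_D(p))$ and is $O(p^{-h-1})$. The indicator function of the set of $t$ with given $(h,\chi_D(p))$ is a signed sum of $O(p)$ indicator functions of classes modulo powers of $p$. For odd $p$ this holds because the set is either $\{v_p(t^2-4)=2h+1\}$, or a union of classes modulo $p^{2h+1}$ inside $\{t\equiv\pm2\bmod p^{2h}\}$. For $p=2$ it is a union of classes modulo $2^{2h+4}$ on which $4^h\mid(t-2)(t+2)$, and there are $O(1)$ of these.

Summing over $h$ and multiplying over $p\mid m$ we get
\[
L_m(t)^{-1}\one_{t\equiv a\bmod m}=\sum_i\alpha_i\one_{t\equiv a_i\bmod m_i},\qquad m\mid m_i\mid m^\infty,\qquad\sum_i|\alpha_i|\ll m^\eps.
\]
This holds for integers $t\geq3$, and so on $\Z_m$ by continuity. Apply Proposition \ref{prop:AP} to each class. The main terms add up to $y/m$.
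\end{proof}

\subsection{Conjugacy classes of a given trace.}

\begin{lem}\label{lem:mass}
Let $f\geq0$ be a class function on $G_q$. The image of $f(g)\,dg$ under $\Tr:\SL_2(\Z_q)\to\Z_q$ has a continuous density $\nu(t;f)$, and $\nu(t;\one)=L_q(t)$. If $t\geq3$ and $D_t\nmid q$, then
\begin{equation}\label{eq:mass}
\sum_{\{P\}_{\SL_2(\Z)},\ \Tr(P)=t}\log N(P_0)f(P)=2\sqrt{t^2-4}\,L^{(q)}(t)\nu(t;f).
\end{equation}
If $D_t\mid q$, then the left side is at most twice the right side.
\end{lem}

\begin{proof}
For $c_1\mid q^\infty$ and $v\in\Z_q^\times$ put
\[
b(c_1,v):=\sum_{\substack{a\bmod c_1\\c_1\mid a(t-a)-1}}f\begin{pmatrix}a&(a(t-a)-1)/(vc_1)\\vc_1&t-a\end{pmatrix}.
\]
This is well defined, because changing $a$ by a multiple of $c_1$ conjugates the matrix in $\SL_2(\Z_q)$. It depends on $v$ only modulo $q$. Let $\zeta_q(2):=\prod_{p\mid q}(1-p^{-2})^{-1}$. In the coordinates $a,c,t$ the Haar measure is $\zeta_q(2)\,da\,dc\,dt/\prod_{p\mid q}|c|_p$. Hence
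\begin{equation}\label{eq:nu}
\nu(t;f)=\frac{\zeta_q(2)}{q}\sum_{c_1\mid q^\infty}\frac1{c_1}\sum_{v\in(\Z/q\Z)^\times}b(c_1,v).
\end{equation}
The series converges uniformly by \eqref{eq:rho}, and it equals $L_q(t)$ when $f=\one$.

Now sum $|c|^{-s}$ over the $\n(\Z)$-conjugacy classes contained in $\{P\}$, where $c$ is the lower left entry. The resulting series has residue $\log N(P_0)/(\zeta(2)\sqrt{t^2-4})$ at $s=1$. This fact goes back to Zagier, see \cite[Lemma 9.1]{AR1}. Write $c=\pm c_1c_0$ with $(c_0,q)=1$. By the Chinese remainder theorem, the left side of \eqref{eq:mass} is $\zeta(2)\sqrt{t^2-4}$ times the residue of
\[
\sum_{c_1\mid q^\infty}c_1^{-s}\sum_{v\in(\Z/q\Z)^\times}\big(b(c_1,v)+b(c_1,-v)\big)\sum_{c_0\equiv v\bmod q}\frac{\rho_{c_0}(t)}{c_0^s}.
\]
Expand the last sum in characters $\psi$ modulo $q$. By \eqref{eq:zagier}, the series $\sum_c\psi(c)\rho_c(t)c^{-s}$ is $L(s,\psi)L(s,\psi\chi_D)$ times a function holomorphic in $\re(s)>1/2$. If $D\nmid q$, only the principal character gives a pole. The sum over $c_0$ then has residue $\zeta_q(2)L^{(q)}(t)/(q\zeta(2))$, and \eqref{eq:mass} follows from \eqref{eq:nu}. If $D\mid q$, one more character gives a pole. Since $\rho_c(t)\geq0$, its residue is no larger in absolute value than the principal one.
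\end{proof}

For $g\in G_q$, let $\nu_g$ be the density of the trace of a random lift of $g$ to $\SL_2(\Z_q)$. If $\cC$ is the class of $g$ in $G_q$, then $\nu(t;\one_\cC)=\nu_g(t)|\cC|/|G_q|$.

\begin{lem}\label{lem:coset}
Let $m=m(g)$, and let $q_0$ be the product of the primes $p\mid q$ such that $g$ is scalar modulo $p^{v_p(q)}$. The traces of the lifts of $g$ lie in one class modulo $m$. Moreover, there are probability distributions $\pi_l$ on $\Z/ml\Z$ such that
\[
\nu_g(t)=m\frac{\varphi(q_0)}{q_0}\sum_{l\mid q_0^\infty}\pi_l(t),\qquad\pi_l(t)\leq\tau(l)l^{-1/2}.
\]
\end{lem}

\begin{proof}
The statement is multiplicative, so let $q=p^n$ and $m=p^{n+h}$ with $0\leq h\leq n$.

Suppose that $h<n$. Write one lift as $g_0=zI+p^h\begin{psmallmatrix}a_1&b_1\\c_1&0\end{psmallmatrix}$, where at least one of $a_1,b_1,c_1$ is a unit. A random lift is $g_0\big(I+p^n\begin{psmallmatrix}x&y\\w&*\end{psmallmatrix}\big)$, with $x,y,w$ independent and uniform in $\Z_p$. Its trace is
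\[
\Tr(g_0)+p^{n+h}\Big(a_1x+c_1y+b_1w+zp^{n-h}\frac{x^2+yw}{1+p^nx}\Big).
\]
As a function of a variable with unit coefficient, the bracket is an isometry of $\Z_p$. So the trace is uniform on one class modulo $m$, as claimed.

Suppose that $g=zI$, so that $z^2\equiv1\bmod p^n$. A random lift has independent uniform entries $a\in z+p^n\Z_p$ and $b,c\in p^n\Z_p$. Its trace is $a+a^{-1}+bc/a$, which is congruent to $z+z^{-1}$ modulo $m=p^{2n}$. Conditioning on $v_p(b)$, we see that for each $a$ the variable $bc/a$ has density $m(1-p^{-1})\sum_{i\geq0}\one_{mp^i\Z_p}$. We may therefore take for $\pi_{p^i}$ the law of $a+a^{-1}$ modulo $mp^i$. Finally, $\pi_{p^i}(t)\leq p^n\rho_{mp^i}(t)/(mp^i)\leq2p^{-i/2}$ by \eqref{eq:rho}.
\end{proof}

\subsection{Proof of the main results assuming Proposition \ref{prop:AP}.}
Put $Y:=X^{1/2}+X^{-1/2}$, so that $N(P)\leq X$ means $\Tr(P)\leq Y$. We claim that, for every class $\cC$ of $\wG$ and $m=m(\cC)$,
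\begin{equation}\label{eq:master}
\frac{|\wG|}{|\cC|}\Psi_\Gamma(X;\one_\cC)=X+O\big(mY\E(Y,m)(qY)^\eps\big).
\end{equation}
We have $\Psi_\Gamma(X;f)=\Psi(X;\Ind_{\wG}^{G_q}f)$ by \cite[Lemma 2.1]{AR1}. The function $\Ind\one_\cC$ is supported on one class of $G_q$ and has mean $|\cC|/|\wG|$. So it suffices to prove \eqref{eq:master} for $\Gamma=\SL_2(\Z)$.

Let $g\in\cC$. Lemma \ref{lem:coset} gives $\nu_g\ll mq^\eps$, and the terms with $l>Y^4$ contribute $O(mq^\eps/Y)$ to $\nu_g$. There remain $O((qY)^\eps)$ values of $l$. Each modulus $ml$ has the same prime factors as $q$, and $\sum_{l\mid q_0^\infty}1/l=q_0/\varphi(q_0)$. Thus Corollary \ref{cor:AP} yields
\[
\sum_{2<t\leq y}L^{(q)}(t)\nu_g(t)=y+O\big(m\E(Y,m)(qY)^\eps\big)\qquad(2\leq y\leq Y).
\]
Only $O(\tau(q)\log Y)$ traces have $D_t\mid q$, and $\int_2^Y2\sqrt{u^2-4}\,du=X+O(\log X)$. Now \eqref{eq:master} follows from Lemma \ref{lem:mass} by partial summation.

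Theorems \ref{thm:main} and \ref{thm:admissible} follow from \eqref{eq:master} and $\E\leq Y^\eta$ by summing over classes. In Theorem \ref{thm:range} we have $Y/m\geq X^\delta$, and we take $j=\lceil1/\delta\rceil\leq3/(2\delta)$. The relative error in \eqref{eq:master} is then
\[
\ll X^\eps\big(Y^{1/j}m/Y+(m/Y)^{1/(2j)}\big)\ll X^{-\delta^2/3+\eps}.
\]

It remains to prove Corollary \ref{cor:absolute}, with exponent $(1+\eta)/2$. For $q=1$, Lemma \ref{lem:mass} says that the trace $t$ has total weight $2\sqrt{t^2-4}\,L(1;t)$. The same lemma gives $\int_{a+q\Z_q}L_q=\delta_q(a)$. So the second formula follows from Proposition \ref{prop:AP} by partial summation. By Lemma \ref{lem:coset} and \eqref{eq:Lp} we have $|\cC|/|G_q|\leq1/\varphi(m(\cC))$. Hence the first formula follows from \eqref{eq:master} if $q\leq Y$. If $q>Y$, at most one trace contributes, and both $\Psi(X;\one_\cC)$ and the main term are $O(X^{1/2+\eps})$. \qed

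\section{Spectral theory.}\label{sec:spectral}
In this section and the next, $G:=G_m$, and $t$ denotes a spectral parameter.

\subsection{Bruggeman--Kuznetsov formula for $\Gamma(m)$.}
For $\gamma\in G$ and $n,n',c\geq1$ let
\[
S(\gamma;n,n';c):=\sum_{a,d}e\Big(\frac{na+n'd}{mc}\Big),
\]
where $a,d$ run modulo $mc$ subject to $ad\equiv1\bmod c$ and $\begin{psmallmatrix}a&(ad-1)/c\\c&d\end{psmallmatrix}\equiv\gamma\bmod m$. Let $\Delta(\gamma;n,n')$ be $e(nb/m)$ if $n=n'$ and $\gamma=\n(b)$, and $0$ otherwise. For $\kappa\in\{0,1\}$ put $S^\kappa(\gamma;\cdot):=\frac12\big(S(\gamma;\cdot)+(-1)^\kappa S(-\gamma;\cdot)\big)$, and define $\Delta^\kappa$ in the same way. We also set
\[
\J_0(x,t):=\frac{J_{2it}(x)-J_{-2it}(x)}{\sinh\pi t},\qquad\J_1(x,t):=\frac{J_{2it}(x)+J_{-2it}(x)}{\cosh\pi t},
\]
and $p_0(t):=t\tanh\pi t$, $p_1(t):=t\coth\pi t$.

Let $\Omega_\kappa$ consist of an orthonormal basis of Maass cusp forms of weight $\kappa$ for $\Gamma(m)$, together with the unitary Eisenstein series. It carries a positive spectral measure $d\omega$. The eigenvalue of $\omega$ is $1/4+t_\omega^2$, where either $t_\omega\in\R$ or $t_\omega=i\vartheta_\omega$ with $\vartheta_\omega>0$. In the second case we call $\omega$ exceptional, and Kim and Sarnak \cite{KS} proved that
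\begin{equation}\label{eq:KS}
\vartheta_\omega\leq7/64<1/8.
\end{equation}
For $g\in G$, let $u_\omega(n,g)$ be the Fourier coefficient of $\omega|_\kappa g$ at $e(nx/m)$. We absorb the usual positive normalizing factors into $u_\omega$.

\begin{lem}[Bruggeman, Kuznetsov]\label{lem:kuznetsov}
There are constants $A_1,A_2,A_3$, depending only on $\kappa$, with the following property. Let $n,n'\geq1$ and $g,g'\in G$. Write $x_c:=4\pi\sqrt{nn'}/(mc)$, $S_c:=S^\kappa(g^{-1}g';n,n';c)$ and $\Delta:=\Delta^\kappa(g^{-1}g';n,n')$. If $h$ is even, entire and rapidly decreasing in horizontal strips, then
\begin{equation}\label{eq:K1}
\int_{\Omega_\kappa}h(t_\omega)\overline{u_\omega(n,g)}u_\omega(n',g')\,d\omega=A_1\Delta\int_\R h(t)p_\kappa(t)\,dt+A_2\sum_{c\geq1}\frac{S_c}{mc}H(x_c),
\end{equation}
where $H(x):=\int_\R h(t)\J_\kappa(x,t)p_\kappa(t)\,dt$. If $F\in C_c^\infty(0,\infty)$, then
\begin{equation}\label{eq:K2}
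\sum_{c\geq1}\frac{S_c}{mc}F(x_c)=A_3\int_{\Omega_\kappa}\widehat F(t_\omega)\overline{u_\omega(n,g)}u_\omega(n',g')\,d\omega+\sum_{\substack{\ell\geq2\\\ell\equiv\kappa\,(2)}}F_\ell\Big(\frac{i^\ell\Delta}{2\pi}+\sum_{c\geq1}\frac{S_c}{mc}J_{\ell-1}(x_c)\Big),
\end{equation}
where $\widehat F(t):=\int_0^\infty F(x)\J_\kappa(x,t)\frac{dx}x$ and $F_\ell:=2(\ell-1)\int_0^\infty F(x)J_{\ell-1}(x)\frac{dx}x$.
\end{lem}

These are the two forms of the sum formula for the cusps $g\infty$ and $g'\infty$, with scaling matrices $g\dg(\sqrt m)$ and $g'\dg(\sqrt m)$. In \eqref{eq:K2} the holomorphic forms have been rewritten by Petersson's formula. See \cite{Br} for general cofinite groups. Alternatively, the group of matrices that are diagonal modulo $m$ is conjugate to $\Gamma_0(m^2)$, so one may sum the formulas of \cite{BrM} and \cite[Section 4]{Dr} over the nebentypus characters modulo $m$. The values of the $A_i$ will play no role.

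\subsection{Bessel transforms.}
In \eqref{eq:K1} we only use the functions
\begin{equation}\label{eq:h}
h(t):=(Z^{it}+Z^{-it})^2e^{-t^2/K^2},\qquad K,Z\geq1,\quad\text{where }K=1\text{ or }Z=1.
\end{equation}
They are nonnegative on the spectrum, and $\int hp_\kappa\ll K^2$. We have $h(i\vartheta)\geq Z^{2\vartheta}$, and $h\gg1$ on $[-K,K]$ if $Z=1$.

\begin{lem}\label{lem:H}
For $1/2<\alpha\leq3/4$ we have $H(x)\ll_\alpha(Zx)^\alpha$. If $K=1$, then also $H(x)\ll1$.
\end{lem}

\begin{proof}
The Mehler--Sonine formula $J_\nu(x)=\frac2\pi\int_0^\infty\sin(x\cosh u-\frac{\nu\pi}2)\cosh(\nu u)\,du$ shows that $H(x)$ is a constant multiple of
\[
\int_\R\cos\Big(x\cosh u-\frac{\kappa\pi}2\Big)Q(u)\,du,\qquad Q(u):=Q_0(u+\log Z)+2Q_0(u)+Q_0(u-\log Z),
\]
where $Q_0(u):=\int_\R e^{-t^2/K^2}p_\kappa(t)e^{2itu}\,dt$. On the lines $\im(t)=\pm2/5$, the second derivative of $e^{-t^2/K^2}p_\kappa(t)$ has $L^1$-norm $O(1)$. Shifting the contour and integrating by parts gives $Q_0(u)\ll\min(K^2,u^{-2})e^{-4|u|/5}$. This proves the second claim. By Fourier inversion $\int Q=4\kappa$. Subtracting the value of the cosine at $u=0$, we get
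\[
H(x)\ll\kappa|\sin x|+x^\alpha\int_\R(\cosh u-1)^\alpha|Q(u)|\,du\ll_\alpha(Zx)^\alpha
\]
in both cases of \eqref{eq:h}.
\end{proof}

\begin{lem}\label{lem:F}
Let $0<x_0\leq4\pi$ and $F(x):=U(x/x_0)e(Tx/x_0)$, with $U$ as in Theorem \ref{thm:kloosterman}. Put $T_1:=1+|T|$. Then $\sum_{\ell\geq2}|F_\ell|\ll x_0$, and
\[
\widehat F(t)\ll x_0^{-\eps}T_1^{-1}(1+|t|/T_1)^{-3}\quad(t\in\R),\qquad\widehat F(i\vartheta)\ll x_0^{-2\vartheta-\eps}\quad(0<\vartheta\leq1/8).
\]
\end{lem}

\begin{proof}
The first claim follows from $|J_{\ell-1}(x)|\leq(x/2)^{\ell-1}/(\ell-1)!$. For the others we use the power series
\[
\int_0^\infty F(x)J_\nu(x)\frac{dx}x=\sum_{n\geq0}\frac{(-1)^n(x_0/2)^{\nu+2n}}{n!\,\Gamma(\nu+n+1)}\int U(z)e(Tz)z^{\nu+2n-1}\,dz
\]
with $\nu=\pm2it$ and $|\im(t)|\leq1/4$. Here $|\Gamma(\nu+n+1)|\geq|\Gamma(\nu+1)|/2$. If $1+|t|\asymp T_1$, the last integral is $O(100^nT_1^{-1/2})$ by the second derivative test. Otherwise it is $O(100^n(T_1+|t|)^{-4})$ by integration by parts. For real $|t|\geq1$ the claim now follows from $|\Gamma(1+2it)|\asymp|t|^{1/2}e^{-\pi|t|}$. For $|t|\leq1$ we obtain $\widehat F(t)\ll|t|^{-1}x_0^{-2|\im(t)|}T_1^{-4}$. Since $\widehat F$ is holomorphic at $0$, the maximum principle on the disc $|t|\leq\eps/2$ completes the proof.
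\end{proof}

\section{Proof of Theorem \ref{thm:kloosterman}.}\label{sec:kloosterman}

\subsection{Spectral expansion.}
At the cost of a factor $\tau(m)$, we restrict all sums to those $k\in[N,2N)$ for which $(k,m)$ is a fixed divisor $s$ of $m$. For each such $k$ choose a unit $v_k$ modulo $m$ with $k\equiv sv_k$. Define $\beta:G\to\CC$ by
\[
\beta\begin{pmatrix}a&b\\c&d\end{pmatrix}:=e\Big(-\frac{(s^2a+d)\overline c}m\Big)\phi(s\overline c)\quad\text{if }(c,m)=1,
\]
and by $0$ otherwise. Then $\beta(\dg(v_k)\gamma)$ is given by the same formula with $k$ in place of $s$. Since $\frac1{mc}-\frac{\overline c}m\equiv\frac{\overline m}c\bmod1$, it follows that
\begin{equation}\label{eq:encode}
\frac1{m^2}\sum_{g\in G}\beta(g)S(\pm\dg(v_k)^{-1}g;k^2,1;c)=\one_{(c,m)=1}\,\phi(\pm k\overline c)\,S(k^2\overline m^2,1;c).
\end{equation}
This leads us to the two spectral vectors
\[
\Theta_\omega:=\sum_k\overline{\xi_k}\,u_\omega(k^2,\dg(v_k)),\qquad\Phi_\omega:=\frac1{m^2}\sum_{g\in G}\beta(g)u_\omega(1,g).
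\]
Take $F$ as in Lemma \ref{lem:F}, with $x_0:=4\pi N/(mC)$. Apply \eqref{eq:K2} for both values of $\kappa$, recalling that $S=S^0+S^1$. In the holomorphic terms we use \eqref{eq:encode}, Weil's bound and $|J_{\ell-1}(x)|\leq\min(1,x)$. Their contribution to $\K$ is $O(mN\cdot x_0N^{1/2+\eps})$. As $N\leq C$, we obtain
\begin{equation}\label{eq:expansion}
\K\ll m\sum_{\kappa=0,1}\int_{\Omega_\kappa}\big|\widehat F(t_\omega)\Theta_\omega\Phi_\omega\big|\,d\omega+N^{3/2+\eps}.
\end{equation}

\subsection{Two large sieve inequalities.}
In this paragraph $h$ is as in \eqref{eq:h}, and we write $c=c_1c_0$ with $c_1\mid m^\infty$ and $(c_0,m)=1$.

\begin{lem}\label{lem:Theta}
We have $\displaystyle\int_{\Omega_\kappa}h(t_\omega)|\Theta_\omega|^2\,d\omega\ll(mNZ)^\eps N\Big(K^2+\frac{N^2Z^{1/2}}{m^2}\Big)$.
\end{lem}

\begin{proof}
Open the square and use \eqref{eq:K1}. The diagonal contributes $O(K^2N)$. The Kloosterman sums that occur have the form $S(\dg(v);k^2,k'^2;c)$. Such a sum vanishes unless $m\mid c$. In that case it is the classical sum modulo $mc$, restricted to $a\equiv v\bmod m$. It factors into a sum of $c_1$ roots of unity and a classical sum modulo $c_0$. So it is at most $c_1\tau(c_0)(k,k')c_0^{1/2}$ in absolute value. By Lemma \ref{lem:H} with $\alpha=1/2+\eps$, these sums contribute
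\[
\ll\sum_{k,k'<2N}(k,k')\sum_{m\mid c_1\mid m^\infty}\ \sum_{c_0\geq1}\frac{\tau(c_0)}{mc_0^{1/2}}\Big(\frac{ZN^2}{mc_1c_0}\Big)^\alpha\ll(mNZ)^\eps\frac{N^3Z^{1/2}}{m^2}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:Phi}
If $Z\leq m^2$, then $\displaystyle\int_{\Omega_\kappa}h(t_\omega)|\Phi_\omega|^2\,d\omega\ll m^\eps K^2$.
\end{lem}

\begin{proof}
Give each point of $G$ the mass $m^{-3}$, so that $\|\beta\|_2\leq1$. Put
\[
B(\gamma):=m^{-3}\sum_{g\in G}\overline{\beta(g)}\beta(g\gamma).
\]
Then $|B|\leq1$. Since $\beta(g\n(b))=e(-b/m)\beta(g)$, the function $|B|$ is invariant on both sides under the matrices $\n(b)$. When we open the square and use \eqref{eq:K1}, the element $\gamma=g^{-1}g'$ gets the weight $B(\gamma)/m$. The diagonal involves only $\gamma=\pm\n(b)$, so it contributes $O(K^2)$. The rest is
\[
\ll\sum_\pm\sum_{c\geq1}|R_\pm(c)|\,\Big|H\Big(\frac{4\pi}{mc}\Big)\Big|,\qquad R_\pm(c):=\frac1{m^2c}\sum_{\substack{a,d\bmod mc\\ad\equiv1\bmod c}}B\left(\pm\begin{pmatrix}a&\frac{ad-1}c\\c&d\end{pmatrix}\right)e\Big(\frac{a+d}{mc}\Big).
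\]
The matrix modulo $m$ depends on $a,d$ only modulo $mc_1$. So the sum factors into a classical Kloosterman sum modulo $c_0$ with unit arguments, and a sum over the $m^2\varphi(c_1)$ pairs $a,d$ modulo $mc_1$ with $ad\equiv1\bmod c_1$. In the second factor $|B|$ depends on $a,d$ only modulo $c_1$, by the invariance above. Its average is therefore unchanged if we require $ad\equiv1\bmod mc_1$. By Weil's bound and Cauchy--Schwarz,
\begin{equation}\label{eq:R}
|R_\pm(c)|\leq\frac{\tau(c_0)}{c_0^{1/2}}B_*(\pm c),\qquad B_*(c)^2:=\frac1{\varphi(m)}\sum_{a\in(\Z/m\Z)^\times}\left|B\begin{pmatrix}a&0\\c&\overline a\end{pmatrix}\right|^2.
\end{equation}

We now show that $B_*$ is small on average. For a unit $v$ let $\beta_v(g):=\beta(g\dg(v)^{-1})$. Then $\beta_v(g\n(b))=e(-v^2b/m)\beta_v(g)$. Hence $\beta_v$ and $\beta_{v'}$ are orthogonal unless $v^2\equiv v'^2\bmod m$, which for given $v$ allows at most $2\tau(m)$ values of $v'$. Also $B(\dg(v)\gamma)=\langle\beta(\cdot\,\gamma),\beta_v\rangle$. Bessel's inequality thus gives
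\[
\sum_{v\in(\Z/m\Z)^\times}|B(\dg(v)\gamma)|^2\leq2\tau(m)\qquad\text{for every }\gamma\in G.
\]
Taking $\gamma=\begin{psmallmatrix}a&0\\c&\overline a\end{psmallmatrix}$ and averaging over $a$, we get $\sum_vB_*(\overline vc)^2\leq2\tau(m)$. The units have $\tau(m)$ orbits on $\Z/m\Z$, so $\sum_{c\bmod m}B_*(c)^2\leq2\tau(m)^2$.

Since $\sum_{c\leq M}\tau(c_0)^2/c_0\ll(mM)^\eps$, we deduce from \eqref{eq:R} and Cauchy--Schwarz that
\[
\sum_{c\leq M}|R_\pm(c)|\ll(mM)^\eps(1+M/m)^{1/2}.
\]
In both cases of \eqref{eq:h}, Lemma \ref{lem:H} gives $H(4\pi/(mc))\ll\min(1,(m/c)^{3/4})$. Summing over dyadic ranges of $c$ we get a total of $O(m^\eps)$.
\end{proof}

\subsection{End of the proof.}
Take $Z=1$ in the last two lemmas. For real $t_\omega$ and $K\geq1$, Cauchy--Schwarz gives
\[
\int_{|t_\omega|\leq K}|\Theta_\omega\Phi_\omega|\,d\omega\ll(mN)^\eps KN^{1/2}(K+N/m).
\]
Use this with $K=2^nT_1$ for $n\geq0$, together with Lemma \ref{lem:F}. The real spectrum contributes to \eqref{eq:expansion}
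\[
\ll(mC)^\eps\big(mT_1N^{1/2}+N^{3/2}\big).
\]
This is acceptable, because $N^{3/2}\leq N^{5/4}C^{1/4}$.

For exceptional $\omega$ we have $\widehat F(t_\omega)\ll(mC)^\eps m^{2\vartheta_\omega}(C/N)^{2\vartheta_\omega}$. Lemma \ref{lem:Phi} with $K=1$ and $Z=m^2$ gives
\[
\sum_{\omega\text{ exc.}}m^{4\vartheta_\omega}|\Phi_\omega|^2\ll m^\eps.
\]
Next let $Z:=\max(1,m/N)^4$. By \eqref{eq:KS} we have $(C/N)^{4\vartheta_\omega}\leq Z^{2\vartheta_\omega}\big(1+(C/N)^{1/2}Z^{-1/4}\big)$. So Lemma \ref{lem:Theta} with $K=1$ gives
\[
\sum_{\omega\text{ exc.}}(C/N)^{4\vartheta_\omega}|\Theta_\omega|^2\ll(mC)^\eps\times\begin{dcases}N+N^{3/2}C^{1/2}/m,&\text{if }N\leq m,\\N^{5/2}C^{1/2}/m^2,&\text{if }N>m.\end{dcases}
\]
By Cauchy--Schwarz, the exceptional spectrum contributes $\ll(mC)^\eps\big(mN^{1/2}+(m+N)^{1/2}N^{3/4}C^{1/4}\big)$ to \eqref{eq:expansion}. This proves Theorem \ref{thm:kloosterman}. \qed

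\section{The Zagier series in arithmetic progressions.}\label{sec:zagier}

\subsection{Dyadic pieces.}
Let $Y\geq3$, $m\leq Y^4$ and $1/2\leq C\leq Y^{1+\eps}$. Let $V$ be smooth and supported in $[1/2,2]$. For $2\leq y\leq Y$ define
\[
A(t)=A(t;C,V):=\sum_{(c,m)=1}\frac{r_c(t)}cV\Big(\frac cC\Big),\qquad A_0:=\sum_{(c,m)=1}\frac{\mu(c)}{c^2}V\Big(\frac cC\Big),
\]
\[
E_a(y):=\sum_{\substack{2<t\leq y\\t\equiv a\bmod m}}A(t)-\frac{y-2}mA_0.
\]
These quantities are linear in $V$. We normalize $V$ so that $|V^{(i)}|\leq1$ for all $i$ up to a sufficiently large fixed bound. Then $A_0\ll1/C$.

The finite Fourier transform of $\rho_c$ is $S(k,k;c)=\sum_{d\mid(k,c)}dS(k^2/d^2,1;c/d)$, by Selberg's identity. As in \cite[Lemma 2.3]{SY}, this gives
\begin{equation}\label{eq:fourier}
r_c(t)=\frac1c\sum_{k\bmod c}S(k^2,1;c)e\Big(\frac{kt}c\Big).
\end{equation}
In particular $r_c$ has mean $\mu(c)/c$.

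\begin{lem}\label{lem:three}
The following estimates hold.
\begin{enumerate}
\item[i)] $E_a(y)\ll Y^\eps C^{1/2}$.
\item[ii)] $\sum_{3\leq t\leq2Y}|A(t)|^{2n}\ll_nY^\eps(1+Y^2/C^n)$ for each integer $n\geq1$.
\item[iii)] If $(\sigma,\theta)$ is admissible, then $A(t)\ll Y^{2\theta+\eps}C^{\sigma-1}$ for $3\leq t\leq2Y$.
\end{enumerate}
\end{lem}

\begin{proof}
For i), sum \eqref{eq:fourier} over the progression, as in \cite{CHK}. The term $k=0$ gives the main term up to $O(1)$. The other terms give $\ll c^{-1/2+\eps}\sum_{k\not\equiv0}\|km/c\|^{-1}\ll c^{1/2+\eps}$, since $(c,m)=1$.

By \eqref{eq:zagier} we have $\sum_{(c,m)=1}r_c(t)c^{-s}=L(s,\chi_D)\sum_db_dd^{-s}$, where
\[
\sum_d\frac{b_d}{d^s}=\prod_{p\mid m}\Big(1-\frac{\chi_D(p)}{p^s}\Big)\prod_{p\nmid m}\Big(1-\frac1{p^{2s}}\Big)\sum_{\substack{ab\mid\f\\(ab,m)=1}}\frac{\mu(a)\chi_D(a)}{a^sb^{2s-1}}.
\]
Thus $\sum_{d\leq2C}|b_d|d^{-1/2}\ll Y^\eps$. With $B_D(M):=\sum_c\chi_D(c)V(c/M)/c$ we get
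\begin{equation}\label{eq:AB}
A(t)=\sum_{d\leq2C}\frac{b_d}dB_D\Big(\frac Cd\Big)\ll Y^\eps\sup_{1/2\leq M\leq C}\Big(\frac MC\Big)^{1/2}|B_D(M)|.
\end{equation}
For an admissible pair, Mellin inversion gives $B_D(M)\ll D^{\theta+\eps}M^{\sigma-1}$. This proves iii).

For ii) we follow \cite[Section 3]{Ka}. Heath-Brown's large sieve \cite[Corollary 3]{HB} states that
\[
\sum_\chi\Big|\sum_{c\leq M}a_c\chi(c)\Big|^2\ll(QM)^\eps(Q+M)M\max|a_c|^2,
\]
where $\chi$ runs over the primitive real characters of conductor at most $Q$. By Mellin inversion, uniformly for $M_0\leq M\leq2M_0$,
\[
B_D(M)\ll\int_\R\Big|\sum_{M_0/2\leq c\leq4M_0}\frac{\chi_D(c)}{c^{1+iu}}\Big|\frac{du}{1+u^2}.
\]
Apply the large sieve to the $n$-th power of the inner sum. Its $2n$-th moment over $D\leq4Y^2$ is $\ll Y^\eps(1+Y^2/M_0^n)$. Each $D$ occurs for $O(\log Y)$ values of $t$, so ii) follows from \eqref{eq:AB} and Minkowski's inequality.
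\end{proof}

\subsection{The smoothed sum.}
Fix a smooth $w_0\geq0$ of integral $1$, supported in $(0,1)$. For $R\geq1$ let $w$ be the convolution of $\one_{(2,y]}$ with $u\mapsto w_0(u/(mR))/(mR)$, and put
\[
E_w:=\sum_{t\equiv a\bmod m}w(t)A(t)-\frac{y-2}mA_0.
\]

\begin{lem}\label{lem:smooth}
If $Y^{1/3}\leq R\leq Y/m$, then $E_w\ll Y^\eps\big(Y(CR)^{-1/2}+Y^{1/2}R^{-1/4}\big)$.
\end{lem}

\begin{proof}
Write $\widehat w_0(\xi):=\int w_0(u)e(-\xi u)\,du$. Poisson summation modulo $mc$ and \eqref{eq:fourier} give
\[
E_w=\sum_{k\neq0}\frac1{2\pi ik}\sum_{(c,m)=1}\frac{S(k^2\overline m^2,1;c)}ce\Big(\frac{ak\overline c}m\Big)V\Big(\frac cC\Big)\widehat w_0\Big(\frac{Rk}c\Big)\Big(e\Big(\frac{-2k}{mc}\Big)-e\Big(\frac{-yk}{mc}\Big)\Big).
\]
Split the sum according to the sign of $k$ and into ranges $N\leq|k|<2N$. Those with $N>Y^\eps C/R$ are negligible. In the others $N\leq C$.

Put $z:=|k|C/(Nc)\in[1/2,4]$ and $T:=NY/(mC)$. Insert a smooth cutoff in $z$ which is supported in $[1/4,8]$ and equals $1$ on $[1/2,4]$. Then separate $k$ from $z$ in $V(c/C)=V(|k|/(Nz))$ by Mellin inversion. The factor $\widehat w_0(\pm RNz/C)$ has bounded derivatives in $z$. If $T>1$, the last factor is a difference of two terms $e(T'z)$ with $|T'|\leq T$. If $T\leq1$, this factor and its derivatives in $z$ are $O(T)$. In either case Theorem \ref{thm:kloosterman} applies with $\phi(v)=e(\pm av/m)$, and the range contributes
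\[
\ll Y^\eps\frac{\min(1,T)}N\Big(m(1+T)N^{1/2}+(m+N)^{1/2}N^{3/4}C^{1/4}\Big)\ll Y^\eps\Big(\frac{N^{1/2}Y}C+(mY)^{1/4}+(NC)^{1/4}\Big).
\]
For the middle term we used $\min(1,T)\leq T^{1/4}$. The lemma follows from $N\leq Y^\eps C/R$, $m\leq Y/R$ and $C\leq Y^{1+\eps}$.
\end{proof}

\begin{prop}\label{prop:dyadic}
We have $E_a(y)\ll Y^\eps\E(Y,m)$.
\end{prop}

\begin{proof}
We first prove the bound $Y^{\eta+\eps}$. By part i) of Lemma \ref{lem:three} we may assume that $C\geq Y^{2\eta}$. Put $R:=Y^{2-4\eta}$, so that $Y^{1/3}\leq R\leq C$. For any set $\T$ of $O(R)$ integers in $[3,2Y]$ we have
\begin{equation}\label{eq:sparse}
\sum_{t\in\T}|A(t)|\ll Y^{\eta+\eps}.
\end{equation}
Indeed, if $\eta=5/13$, then H\"older's inequality and part ii) with $n=3$ give $Y^\eps R^{5/6}=Y^{5/13+\eps}$. Otherwise part iii) gives $Y^{2\theta+\eps}RC^{\sigma-1}\leq Y^{2+2\theta-(6-2\sigma)\eta+\eps}=Y^{\eta+\eps}$.

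If $m>Y/R$, the whole progression is such a set and $YA_0/m\ll1$, so we are done. If $m\leq Y/R$, then $w$ differs from $\one_{(2,y]}$ at $O(R)$ points of the progression, all in $[3,2Y]$. So $E_a(y)=E_w+O(Y^{\eta+\eps})$ by \eqref{eq:sparse}, and $E_w\ll Y^{\eta+\eps}$ by Lemma \ref{lem:smooth}.

For the other bound in $\E$, use part i) if $C\leq Y^{2/j}+Y/m$. For larger $C$ we have $YA_0/m\ll1$, and part ii) with $n=j$ bounds the sum by $Y^\eps(1+Y/m)^{1-1/(2j)}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:AP}.}\label{subsec:proofAP}
If $m>Y$, the sum has at most one term and the integral is at most $1/\varphi(m)$. So the sum and the main term are both $O(Y^\eps)$. We may thus assume that $m\leq Y$, and also that $y\geq3$. The functional equation gives the exact formula
\[
L(1;t)=\frac1{2\pi i}\int_{(2)}L(s;t)(t^2-4)^{\frac{s-1}2}W(s)\,ds,\qquad W(s):=\pi^{-s/2}\Gamma\Big(\frac s2\Big)\Big(\frac1{s-1}+\frac1s\Big).
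\]
Insert into the Dirichlet series a smooth partition of unity $\sum_CV(c/C)=1$, where $C=1,2,4,\dots$. The terms with $C>Y^{1+\eps}$ are negligible, as we see by moving the contour to the right. With $V_s(x):=V(x)x^{1-s}$ we get, for $3\leq t\leq Y$,
\begin{equation}\label{eq:AFE}
L(1;t)=\sum_{C\leq Y^{1+\eps}}\sum_{\substack{l^2c_1\leq2C\\c_1\mid m^\infty}}\frac{r_{c_1}(t)}{l^2c_1}\int_{(1+\eps)}\Big(\frac{\sqrt{t^2-4}}C\Big)^{s-1}A\Big(t;\frac C{l^2c_1},V_s\Big)W(s)\frac{ds}{2\pi i}+O(Y^{-2}).
\end{equation}
The mean of $\rho_n$ is $\varphi(n)/n\leq1$, so the mean of $|r_{c_1}|$ is at most $\tau(c_1)$. Hence $\one_{t\equiv a\bmod m}\,r_{c_1}(t)/c_1$ is a combination of indicator functions of classes modulo $\lcm(m,c_1)$, with coefficients of total absolute value at most $\tau(c_1)$. This modulus lies in $[m,Y^4]$ and has the same prime factors as $m$. There are $O(Y^\eps)$ values of $c_1$.

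We apply Proposition \ref{prop:dyadic} to each of these classes, and remove the factor $(t^2-4)^{(s-1)/2}$ by partial summation. The exponential decay of $W$ absorbs the resulting powers of $|s|$. After reassembling the main terms we obtain
\[
\sum_{\substack{2<t\leq y\\t\equiv a\bmod m}}L(1;t)=\int_3^y\int_{(1+\eps)}\mathcal Z(s)(u^2-4)^{\frac{s-1}2}W(s)\frac{ds}{2\pi i}\,du+O\big(Y^\eps\E(Y,m)\big),
\]
where
\[
\mathcal Z(s):=\zeta(2s)\prod_{p\nmid m}\big(1-p^{-1-s}\big)\sum_{c_1\mid m^\infty}c_1^{-s}\int_{a+m\Z_m}r_{c_1}(t)\,dt.
\]
The last series is $O(m^\eps)$ for $\re(s)\geq\eps$. Move the contour to $\re(s)=\eps$. The pole of $\zeta(2s)$ is cancelled by the zero of $W$ at $s=1/2$, and $W$ has residue $1$ at $s=1$. So the inner integral is $\mathcal Z(1)+O(Y^\eps/u)$. Since $\mathcal Z(1)=\int_{a+m\Z_m}L_m(t)\,dt\leq1$, the proposition follows. \qed

\section{Proof of Theorem \ref{thm:meansquare}.}\label{sec:meansquare}
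Let $Y=X^{1/2}+X^{-1/2}$, so that $q\gg Y^{5/6}$. If $q>Y$, then $\Psi(X;\one_{\Tr^{-1}(a)})$ and $\delta_q(a)X$ are both $O(X^{1/2+\eps})$. So we assume that $q\leq Y$, and take $m=q$ in Section \ref{sec:zagier}.

If $(a^2-4,q)=1$, Hensel's lemma shows that $r_{c_1}(t)$ is constant on the class $t\equiv a\bmod q$ and bounded by $1$, for each $c_1\mid q^\infty$. Thus the progression need not be split after \eqref{eq:AFE}. The other steps in Section \ref{subsec:proofAP}, and the final partial summation against $2\sqrt{t^2-4}$, are linear in $E_a$ with weights independent of $a$. By Minkowski's inequality it is therefore enough to prove that
\begin{equation}\label{eq:variance}
\frac1q\sum_{a\bmod q}|E_a(y)|^2\ll Y^\eps.
\end{equation}

Suppose that $C>q$. Then $YA_0/q\ll1$. By Cauchy--Schwarz, H\"older's inequality and part ii) of Lemma \ref{lem:three}, the left side of \eqref{eq:variance} is
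\[
\ll1+\frac Y{q^2}\sum_{3\leq t\leq Y}|A(t)|^2\leq1+\frac{Y^{5/3}}{q^2}\Big(\sum_{3\leq t\leq Y}|A(t)|^6\Big)^{1/3}\ll Y^\eps.
\]

Suppose that $C\leq q$. Take $2<a\leq q+2$ and write $t=a+qn$ with $0\leq n<J$. As $a$ varies, $J$ takes at most two values, and we treat each one separately. By \eqref{eq:fourier}, Weil's bound and additive reciprocity,
\[
E_a(y)=\sum_{\substack{C/2\leq c\leq2C\\(c,q)=1}}\ \sum_{0<|k|\leq c/2}x_{k,c}\,e\Big(-\frac{ak\overline c}q\Big)e\Big(\frac{ak}{qc}\Big)+O(1),\qquad x_{k,c}\ll\frac{Y^\eps}{C^{1/2}|k|},
\]
where $x_{k,c}$ depends on $a$ only through $J$. Expand $e(ak/(qc))$ in its Taylor series, which separates the bounded variables $a/q$ and $k/c$. Then extend the sum to all $a$ modulo $q$ and use Parseval's identity. The range $N\leq|k|<2N$ has mean square
\[
\ll\frac{Y^\eps}{CN^2}\,\#\{(k,c,k',c'):kc'\equiv k'c\bmod q\}\ll\frac{Y^\eps}{CN^2}\,NC\Big(1+\frac{NC}q\Big)\ll Y^\eps,
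\]
by the divisor bound. There are $O(\log Y)$ such ranges, so \eqref{eq:variance} follows. \qed

\end{document}
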